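\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\FF}{FF}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Add}{Add}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbL}{\mathbb{L}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbS}{\mathbb{S}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\calP}{\mathcal{P}}
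\newcommand{\calS}{\mathcal{S}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fri}{\mathfrak{i}}
\newcommand{\fr}{\mathfrak{r}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\rest}{{\upharpoonright}}

\begin{document}

\title{The Values of the Higher Independence Number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\kappa$ supercompact, we show that the higher independence number $\fri(\kappa)$ and $2^\kappa$ can take any values $\lambda\leq\mu$ of cofinality above $\kappa$, with $\kappa$ remaining supercompact. The strong independence number and the ultrafilter number equal $\lambda$ as well. In ZFC, we prove that $\fri(\kappa)\leq\fri_s(\kappa)^{<\kappa}$ for inaccessible $\kappa$, and that $\fri(\kappa)=2^\kappa$ for every successor $\kappa=\kappa^{<\kappa}$. We also show that, contrary to an earlier claim, $\kappa$-Sacks forcing destroys every maximal $\kappa$-independent family.
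\end{abstract}

\maketitle

\section{Introduction}

A boolean combination of a family of subsets of $\omega$ is obtained by choosing finitely many distinct members, complementing some of them, and intersecting. If all boolean combinations are infinite the family is independent, and $\fri$ is the smallest cardinality of a maximal independent family. The notion has two analogues at a regular uncountable $\kappa$. A family of subsets of $\kappa$ is \emph{$\kappa$-independent} if the combinations of finitely many members are unbounded, and \emph{strongly $\kappa$-independent} if the combinations of fewer than $\kappa$ members are unbounded. The least sizes of maximal families of these two kinds are denoted $\fri(\kappa)$ and $\fri_s(\kappa)$. The second need not be defined (see \cite{Ku,EF}).

The main theorem of Fischer and Montoya \cite{FM} states that if $\kappa$ is measurable and $2^\kappa=\kappa^+$, then some maximal $\kappa$-independent family survives the $\kappa$-support products $\bbS^\lambda_\kappa$ of $\kappa$-Sacks forcing. They infer the consistency of $\fri(\kappa)=\kappa^+<2^\kappa$ and ask whether $\kappa^+<\fri(\kappa)<2^\kappa$ is consistent. Eskew and Fischer \cite{EF} use the same products for $\fri_s(\kappa)=\kappa^+<2^\kappa$. (We refer to the arXiv versions of both papers.) These preservation claims are false.

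\begin{thm*}
Let $\kappa$ be inaccessible. No $\kappa$-independent family of the ground model is maximal after forcing with $\bbS_\kappa^\lambda$, for any $\lambda\geq 1$. If $2^\kappa=\kappa^+<\lambda$, then $\bbS^\lambda_\kappa$ forces $\fr(\kappa)\geq\lambda$.
\end{thm*}

The consistency of $\fri(\kappa)<2^\kappa$ at an inaccessible therefore needs a different proof. Our main result supplies one and allows both cardinals to be prescribed.

\begin{thm*}
Assume GCH. Let $\kappa$ be supercompact and let $\lambda\leq\mu$ be cardinals of cofinality greater than $\kappa$. There is a cofinality preserving generic extension in which $\kappa$ is supercompact, $\fb(\kappa)=\fa(\kappa)=\kappa^+$, and
$$\fd(\kappa)=\fr(\kappa)=\fu(\kappa)=\fri(\kappa)=\fri_s(\kappa)=\lambda,\qquad 2^\kappa=\mu.$$
\end{thm*}

The case $\lambda=\kappa^+$ is the constellation announced in \cite{FM}. The cases $\kappa^+<\lambda<\mu$, where $\lambda$ may be regular or singular, answer the question above. They also give $\fb(\kappa)<\fu(\kappa)<2^\kappa$ at a measurable cardinal, as asked for by Benhamou and Goldberg \cite{BG}.

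Let us compare this with earlier work. Kunen \cite{Ku} obtained maximal strongly independent families from ideals whose quotient is a Cohen algebra. For combinations of fewer than $\theta$ sets, where $\theta<\kappa$ is regular, Eskew and Fischer \cite{EF} obtained from a measurable a model in which the corresponding independence number is a singular cardinal below $2^\kappa$. Small ultrafilter numbers at a supercompact come from iterations of generalized Mathias forcing. The method goes back to Carlson (unpublished) and D\v zamonja--Shelah \cite{DS}, and is developed in \cite{GS,BFFM,CDMMS}. Our iteration and its master conditions are adapted from these works. In the model of \cite{BFFM}, $\fu(\kappa)$ is a prescribed regular cardinal. The same value has been asserted for the independence number of that model (see a footnote in the introduction of \cite{BG}). However, the later paper \cite{FM} treats this evaluation as open, along with the existence of the diagonalization filters needed to imitate the countable argument, and we do not use the assertion.

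In the countable setting one diagonalizes filters which are maximal among those compatible with a given independent family. At $\kappa$ the filters must be $\kappa$-complete, and $\kappa$-completeness rules out a direct appeal to Zorn's lemma. We diagonalize instead the sets which are forced into a measure living in a further Cohen extension. This produces a small maximal \emph{strongly} independent family. The passage to finite combinations is a theorem of ZFC, which gives a relation between the two numbers of the kind asked for in the appendix of \cite{FM}.

\begin{thm*}
If $\kappa$ is inaccessible and $\fri_s(\kappa)$ is defined, then $\fri(\kappa)$ and $\fu(\kappa)$ are at most $\fri_s(\kappa)^{<\kappa}$.
\end{thm*}

Finally, we show that the main theorem has no analogue at successors satisfying $\kappa^{<\kappa}=\kappa$, and that it cannot be obtained without changing the universe below $\kappa$.

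\begin{thm*}
If $\kappa=\rho^+=2^\rho$, then $\fri(\kappa)=2^\kappa$. If $\kappa$ is inaccessible and GCH holds below $\kappa$, then $2^\kappa\leq\fri(\kappa)^{++}$.
\end{thm*}

Our large cardinal hypothesis is stronger than the one in \cite{FM}, and we do not claim that it is optimal. Lowering it substantially would settle an open problem about $\fu(\kappa)$, as explained in Section~\ref{s.questions}.

\medskip
\noindent
\emph{Structure of the paper:} Section~\ref{s.basic} collects definitions and two basic lemmas. In Section~\ref{s.transfer} we pass from strong independence to independence. Section~\ref{s.poset} defines the iteration, Section~\ref{s.measure} constructs the measure, and Section~\ref{s.main} proves the main theorem. The ZFC restrictions appear in Section~\ref{s.zfc} and the results on $\kappa$-Sacks forcing in Section~\ref{s.sacks}. We end with some questions.

\section{The Higher Independence Numbers}\label{s.basic}

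Throughout, $\kappa$ is regular and uncountable, and $X\subseteq^*Y$ means $|X\setminus Y|<\kappa$. For $X\subseteq\kappa$ put $X^0=X$ and $X^1=\kappa\setminus X$. We say that $X$ \emph{splits} $Y$ if $Y\cap X^0$ and $Y\cap X^1$ are both unbounded. The reaping number $\fr(\kappa)$ is the least size of a family of unbounded sets which no single set splits, and $\fu(\kappa)$ is the least size of a base of a uniform ultrafilter on $\kappa$. The bounding, dominating and almost disjointness numbers are denoted $\fb(\kappa)$, $\fd(\kappa)$ and $\fa(\kappa)$.

\begin{defi}
Let $\tau\in\{\omega,\kappa\}$. By $\FF_\tau(I)$ we denote the set of partial functions from $I$ to $2$ of size less than $\tau$, ordered by reverse inclusion. Let $\calA=\langle A_i:i\in I\rangle$ be a family of subsets of $\kappa$ with $|I|\geq\kappa$, and for $h\in\FF_\tau(I)$ let $\calA^h=\bigcap_{i\in\dom(h)}A_i^{h(i)}$.
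\begin{enumerate}
\item $\calA$ is a \emph{$\tau$-family} if each of these boolean combinations is unbounded.
\item A $\tau$-family is \emph{maximal} if no set splits all its boolean combinations.
\item It is \emph{densely maximal} if for every $X\subseteq\kappa$ the set
$$D_X=\{h\in\FF_\tau(I): X\text{ does not split }\calA^h\}$$
is dense.
\end{enumerate}
\end{defi}

Thus the $\omega$-families are the $\kappa$-independent ones and the $\kappa$-families are the strongly $\kappa$-independent ones. We have $\kappa^+\leq\fr(\kappa)\leq\fri(\kappa),\fu(\kappa)\leq 2^\kappa$.

The \emph{trace} of $\calA$ on $h$ is the family $\langle A_i\cap\calA^h:i\notin\dom(h)\rangle$, copied to $\kappa$ by the increasing enumeration of $\calA^h$. It has the same size as $\calA$.

\begin{lem}[Kunen \cite{Ku}]\label{trace}
Every maximal $\tau$-family has a densely maximal trace.
\end{lem}
\begin{proof}
Otherwise, for densely many $h$ there is $X_h$ splitting $\calA^{h'}$ for all $h'\supseteq h$. Let $Z$ be a maximal antichain of such $h$. The sets $\calA^h$ for $h\in Z$ are pairwise disjoint, so $\bigcup_{h\in Z}(X_h\cap\calA^h)$ splits every boolean combination.
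\end{proof}

If $\calA$ is a densely maximal $\omega$-family, then the sets which almost contain no boolean combination form a proper ideal $\id(\calA)$, the \emph{density ideal}. Indeed, suppose $\calA^h\subseteq^*X\cup Y$ and take $h'\supseteq h$ in $D_X$. Then $\calA^{h'}$ is almost contained in $X$ or in $Y$.

The next lemma is a variant of the sufficient condition for maximality in \cite[Section 3]{EF}.

\begin{lem}\label{absorb}
Let $\nu\geq\kappa$ and let $\calF$ be a $\tau$-complete filter on $\kappa$ which contains the co-bounded sets and has a base of size at most $\nu$. Suppose $\calC=\langle C_i:i<\nu\rangle$ satisfies:
\begin{enumerate}
\item for each $h\in\FF_\tau(\nu)$, the set $\calC^h$ meets every member of $\calF$;
\item for each $X\subseteq\kappa$ there are $h\in\FF_\tau(\nu)$, $E\in\calF$ and $e<2$ with $\calC^h\cap E\subseteq X^e$.
\end{enumerate}
Then there is a maximal $\tau$-family of size $\nu$.
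\end{lem}
\begin{proof}
List the base as $\langle E_i:i<\nu\rangle$, with each member appearing at least $\kappa$ times, and put $A_i=C_i\cap E_i$. The sets $\calA^h$ and $\calC^h$ agree on $E_h=\bigcap_{i\in\dom(h)}E_i\in\calF$, so $\calA$ is a $\tau$-family. Given $X$, take $h,E,e$ as in (2), and choose $i\notin\dom(h)$ with $E_i\subseteq E\cap E_h$. Then $\calA^h\cap A_i\subseteq X^e$.
\end{proof}

\section{From Strong Independence to Independence}\label{s.transfer}

In this section $\kappa$ is inaccessible, $\lambda\geq\kappa$ and $\bbC=\FF_\kappa(\lambda)$. The poset $\bbC$ may have far more than $\lambda^{<\kappa}$ dense subsets. We replace each of them by a subset of size less than $\kappa$, in such a way that any finitely many can still be met together. The argument follows the construction of remote points in \cite{vD,CS,Dow}. Related filters appear in Huberich's work \cite{Hu} on non-regular ultrafilters.

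\begin{lem}\label{remote}
Let $\theta<\kappa$ be infinite. One can assign to each dense $D\subseteq\bbC$ a set $D'\in[D]^{<\kappa}$ so that the following holds. If $D_0,\dots,D_{n-1}$ are dense and $c\in\bbC$ has size at most $\theta$, then some extension of $c$ extends a member of each $D'_l$.
\end{lem}
\begin{proof}
First, for dense $D$ and an infinite cardinal $\rho<\kappa$, we find $D(\rho)\in[D]^{<\kappa}$ such that every condition of size at most $\rho$ is compatible with a member of $D(\rho)$. By inaccessibility there is an increasing sequence $\langle b_\xi:\xi<\rho^+\rangle$ in $[\lambda]^{<\kappa}$ such that each $u:b_\xi\to2$ has an extension $d_u\in D$ with domain contained in $b_{\xi+1}$. Let $D(\rho)$ consist of all these $d_u$. If $|c|\leq\rho$, then $\dom(c)$ misses $b_{\xi+1}\setminus b_\xi$ for some $\xi$. For any $u:b_\xi\to 2$ extending $c\rest b_\xi$, the condition $d_u$ is compatible with $c$.

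Put $\rho_0^D=\theta$. Let $\rho^D_{m+1}\in[\rho^D_m,\kappa)$ be a cardinal bounding the sizes of the members of $D(\rho^D_m)$, and let $D'=\bigcup_{m<\omega}D(\rho^D_m)$.

Given $c$ and $D_0,\dots,D_{n-1}$, we build $c=c_0\subseteq\dots\subseteq c_n$, treating one dense set at each step. We maintain $|c_m|\leq\rho^D_m$ for every $D$ on the list which is untreated before step $m$. At step $m$ take the untreated $D$ for which $\rho^D_{m+1}$ is least, choose $d\in D(\rho^D_m)$ compatible with $c_m$, and put $c_{m+1}=c_m\cup d$. Then $|c_{m+1}|\leq\rho^D_{m+1}$, so the requirement persists by the choice of $D$. The condition $c_n$ is as desired.
\end{proof}

\begin{thm}\label{transfer}
Suppose $\kappa$ is inaccessible and there is a maximal strongly $\kappa$-independent family of size $\lambda$. Then there is a maximal $\kappa$-independent family of size $\lambda^{<\kappa}$, and $\fu(\kappa)\leq\lambda^{<\kappa}$.
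\end{thm}
\begin{proof}
Put $\nu=\lambda^{<\kappa}$. We recall why $\nu=\lambda^\theta$ for some infinite $\theta<\kappa$. The least cardinal $\rho$ with $\rho^\theta\geq\lambda$ is non-increasing in $\theta$, so it is the same for all large $\theta<\kappa$, and $\rho\geq\kappa$. For such $\theta$ we have $\lambda^\theta=\rho^\theta$, and $\sigma^\theta<\rho$ for all $\sigma<\rho$. Hence $\lambda^\theta$ is $\rho$ if $\theta<\cf(\rho)$ and is $\rho^{\cf(\rho)}$ otherwise. So it is eventually constant.

Fix such a $\theta$ and apply Lemma~\ref{remote}. By Lemma~\ref{trace} there is a densely maximal $\kappa$-family $\calB=\langle B_i:i<\lambda\rangle$. Let $\mathfrak{A}$ be the collection of unions of fewer than $\kappa$ sets $\calB^c$ with $c\in\bbC$. Then $|\mathfrak{A}|\leq\nu$. For dense $D$ put
$$E_D=\bigcup_{d\in D'}\calB^d\in\mathfrak{A}.$$
Let $\calF$ be the filter generated by the sets $E_D$ and the co-bounded sets. It has a base of size at most $\nu$. By Lemma~\ref{remote},
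\begin{equation}\label{positive}
\text{if }|c|\leq\theta,\text{ then }\calB^c\text{ meets every member of }\calF.
\end{equation}
Let $X\subseteq\kappa$ and $D=D_X$. Since $|D'|<\kappa$, the set $X\cap E_D$ differs by a bounded set from $\bigcup\{\calB^d:d\in D',\ \calB^d\subseteq^*X\}$. So every subset of $\kappa$ is equal modulo $\calF$ to a member of $\mathfrak{A}$. In particular $|\calP(\kappa)/\calF|\leq\nu$, and any ultrafilter extending $\calF$ has a base of size at most $\nu$.

Next we find $\nu$ sets which are independent modulo $\calF$. Consider the vector space of linear maps $\varphi:\mathbb{F}_2^\lambda\to\mathbb{F}_2$ which depend on at most $\theta$ coordinates. For each $b\in[\lambda]^\theta$ it contains a map taking the value $1$ at the $i$-th unit vector exactly when $i\in b$. So it has a linearly independent subset $\Phi$ of size $\lambda^\theta=\nu$. For $\alpha<\kappa$ define $y_\alpha\in\mathbb{F}_2^\lambda$ by $\alpha\in B_i^{y_\alpha(i)}$ for all $i$, and put $C_\varphi=\{\alpha:\varphi(y_\alpha)=0\}$.

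Finitely many members of $\Phi$ take any prescribed values at some vector $y$, and together they depend on a set $b$ of at most $\theta$ coordinates. The corresponding boolean combination of the $C_\varphi$ contains $\calB^{y\rest b}$. By \eqref{positive}, $\{C_\varphi:\varphi\in\Phi\}$ satisfies clause (1) of Lemma~\ref{absorb} with $\tau=\omega$. By Zorn's lemma, extend it to a family maximal with this property. That family satisfies clause (2). Its members are distinct modulo $\calF$, so it has size $\nu$. Now apply Lemma~\ref{absorb}.
\end{proof}

\section{The Iteration}\label{s.poset}

In Sections~\ref{s.poset}--\ref{s.main}, $V_0$ is a model of GCH in which $\kappa$ is supercompact, and $\lambda\leq\mu$ are cardinals of cofinality greater than $\kappa$. Call a poset \emph{$\alpha$-suitable} if it is $\alpha^+$-cc and its directed subsets of size less than $\alpha$ have lower bounds.

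\subsection{The preparation}

We use Laver's preparation \cite{La}, restricted to suitable posets. Fix a Laver function $\ell:\kappa\to V_\kappa$. Thus for every $x$ and every cardinal $\theta\geq\kappa$ there is $j:V_0\to M_0$ with critical point $\kappa$ such that $j(\kappa)>\theta$, ${}^\theta M_0\subseteq M_0$ and $j(\ell)(\kappa)=x$.

Let $\bbL$ be the following Easton support iteration of length $\kappa$. Stage $\alpha$ is trivial unless $\alpha$ is inaccessible, $\ell[\alpha]\subseteq V_\alpha$, and $\ell(\alpha)$ is a pair consisting of an $\bbL_\alpha$-name for an $\alpha$-suitable poset and an ordinal. In that case we force with this poset. The poset $\bbL$ is $\kappa$-cc and of size $\kappa$. By GCH, for each regular $\rho<\kappa$ it factors as the $\rho^+$-cc poset $\bbL_{\rho+1}$ followed by a $\rho^+$-closed one. Hence it preserves cofinalities. Let $L$ be $\bbL$-generic.

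\begin{lem}[after Laver]\label{laver}
Let $V$ be an extension of $V_0[L]$ by a $\kappa$-suitable poset, and let $V[K]$ be an extension of $V$ by a $\kappa$-suitable poset. For each $\theta$ there is a generic extension $V'$ of $V[K]$, with no new $\theta$-sequences of ordinals, in which there is an elementary $j:V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$ and ${}^\theta M\cap V'\subseteq M$. Moreover, $\kappa$ is supercompact in $V$.
\end{lem}
\begin{proof}
Write $V=V_0[L*H]$, where $H*K$ is generic for the $\kappa$-suitable poset $\bbQ*\dot\bbR$. Increase $\theta$ beyond the size of the transitive closure of a name for this poset. Choose $j:V_0\to M_0$ as above so that $j(\ell)(\kappa)$ is the pair consisting of that name and $\theta$. Then $j(\bbL)=\bbL*(\dot\bbQ*\dot\bbR)*\dot\bbT$. The model $M_0[L*H*K]$ is closed under $\theta$-sequences in $V[K]$, and $\bbT$ is $\theta^+$-closed.

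Force with $\bbT$ and lift $j$ to $V_0[L]$. The target model contains the directed set $j[H]\subseteq j(\bbQ)$, which has size less than $j(\kappa)$. Force with $j(\bbQ)$ below a lower bound of this set and lift $j$ to $V$. Both forcings are $\theta^+$-closed, which gives the first assertion. If $K$ is trivial and $\theta\geq 2^{\chi^{<\kappa}}$, then the normal measure on $\calP_\kappa(\chi)$ derived from $j$ belongs to $V$. This gives the second.
\end{proof}

From now on $V$ is the extension of $V_0[L]$ by $\Add(\kappa,\mu)$. In $V$ we have $2^\kappa=\mu^\kappa=\mu$ and $2^\mu=\mu^+$. We fix the following objects in $V$.
\begin{itemize}
\item The posets $\bbC=\FF_\kappa(\lambda)$ and $\bbC_a=\FF_\kappa(a)$ for $a\subseteq\lambda$.
\item A strongly $\kappa$-independent family $\calB=\langle B_i:i<\lambda\rangle$. It exists because an inaccessible $\kappa$ carries such a family of size $2^\kappa$ (see \cite[Appendix]{FM}).
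\item The set $\calS=([\lambda]^\kappa)^{V_0}$. It has size $\lambda$, and it is cofinal in $[\lambda]^{\leq\kappa}$ in every $\kappa^+$-cc extension of $V_0$.
\item A continuous increasing sequence $\langle Z_\eta:\eta<\mu^+\rangle$ of sets of size at most $\mu$ with union $H(\mu^+)$.
\item A sequence $\langle(a_\eta,\Delta_\eta):\eta<\mu^+\rangle$, with $a_\eta\in\calS$ and $\Delta_\eta\subseteq Z_\eta$, such that for all $a\in\calS$ and $N\subseteq H(\mu^+)$ the set $\{\eta:a_\eta=a,\ \Delta_\eta=N\cap Z_\eta\}$ is stationary.
\end{itemize}
The last item is a recoding of $\diamondsuit_{\mu^+}$, which follows from $2^\mu=\mu^+$ for uncountable $\mu$ by \cite{Sh}.

\subsection{The poset}

For a poset $\bbR$, let $\Nm(\bbR)$ be the set of nice $\bbR$-names for subsets of $\kappa$. Stage $\eta$ of the iteration is a Mathias forcing which adds a $\bbC_{a_\eta}$-name for a pseudo-intersection.

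\begin{defi}
We define $\bbP_\xi$ by recursion on $\xi\leq\mu^+$. For $\eta<\xi$ put
$$N_\eta=\Delta_\eta\cap\Nm(\bbP_\eta\times\bbC_{a_\eta}).$$
A condition in $\bbP_\xi$ is a function $p$ with $\dom(p)\in[\xi]^{<\kappa}$ such that each $p(\eta)$ is a triple $(\gamma,s,Q)$, where
$$\gamma<\kappa,\qquad s\in[\gamma\times\bbC_{a_\eta}]^{<\kappa},\qquad Q\in[N_\eta]^{<\kappa}.$$
We call $s$ the \emph{stem} of $p(\eta)$. Let $p'\leq p$ if $\dom(p')\supseteq\dom(p)$ and, whenever $p(\eta)=(\gamma,s,Q)$ and $p'(\eta)=(\gamma',s',Q')$,
\begin{enumerate}
\item $\gamma'\geq\gamma$, $s'\cap(\gamma\times\bbC)=s$ and $Q'\supseteq Q$;
\item $(p'\rest\eta,c)\Vdash\beta\in\dot X$ for all $(\beta,c)\in s'\setminus s$ and all $\dot X\in Q$.
\end{enumerate}
Put $\bbP=\bbP_{\mu^+}$. If $G\times g$ is $\bbP\times\bbC$-generic, let $s_\eta$ be the union of the stems of the $p(\eta)$ for $p\in G$, and let
$$x_\eta=\{\beta:(\beta,c)\in s_\eta\text{ for some }c\in g\}.$$
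Fix a name $\dot x_\eta\in\Nm(\bbP_{\eta+1}\times\bbC)$ for this set.
\end{defi}

\begin{lem}\label{basic}\hfill
\begin{enumerate}
\item If $\eta<\xi\leq\mu^+$, then $\bbP_\eta$ is a complete suborder of $\bbP_\xi$, and $|\bbP_\eta|\leq\mu$.
\item $\bbP_\xi\times\bbC\times\bbC$ is $\kappa$-suitable, and so are its subproducts.
\item If $\dot X\in N_\eta$, then $\Vdash\dot x_\eta\subseteq^*\dot X$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) If $p\in\bbP_\xi$ and $q\leq p\rest\eta$ in $\bbP_\eta$, then $q\cup p\rest[\eta,\xi)$ extends both $p$ and $q$. The bound on the size follows from $\mu^{<\kappa}=\mu$.

(2) Given a directed subset of $\bbP_\xi$ of size less than $\kappa$, take at each coordinate the supremum of the ordinals, the union of the stems and the union of the sets of names. Induction on the coordinates shows that this is a lower bound. Two conditions which have the same $(\gamma,s)$ at each common coordinate are compatible, since we can take the unions of the sets of names. Each coordinate allows only $\kappa$ pairs $(\gamma,s)$. As $\kappa^{<\kappa}=\kappa$, the $\Delta$-system lemma gives the $\kappa^+$-cc of the product.

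(3) By density, some $p\in G$ has $p(\eta)=(\gamma,s,Q)$ with $\dot X\in Q$. Clause (2) of the ordering then gives $x_\eta\setminus\gamma\subseteq\dot X^{G\times g}$.
\end{proof}

In particular $|\Nm(\bbP_\eta\times\bbC)|\leq\mu$ for $\eta<\mu^+$, and $\Nm(\bbP\times\bbC)$ is the union of these sets and is contained in $H(\mu^+)$.

\section{The Generic Measure}\label{s.measure}

The second copy of $\bbC$ serves only to define a measure. Its generic tells the measure which members of $\calB$ to contain.

\begin{lem}\label{measure}
Let $G\times g\times k$ be $\bbP\times\bbC\times\bbC$-generic over $V$. In $V[G\times g\times k]$ there is a $\kappa$-complete ultrafilter $W$ on the algebra $\calP(\kappa)^{V[G\times g]}$, containing the co-bounded sets, such that:
\begin{enumerate}
\item $\calB^c\in W$ for all $c\in k$;
\item for each $\eta<\mu^+$, if $\dot X^{G\times g}\in W$ for all $\dot X\in N_\eta$, then $x_\eta\in W$.
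\end{enumerate}
\end{lem}
\begin{proof}
Apply Lemma~\ref{laver} with $K=G\times g\times k$ and $\theta=\mu^+$, and work in $V'$. All forcing relations below are computed in $M$. Since $\bigcup j[k]$ is a condition in $j(\bbC)$, elementarity provides an ordinal
$$\zeta\in j(\calB)^{\bigcup j[k]}\setminus\kappa.$$
We construct a decreasing sequence of conditions $(q_\eta,d_\eta)\in j(\bbP_\eta\times\bbC)$, for $\eta\leq\mu^+$, such that:
\begin{enumerate}
\item[(a)] $(q_\eta,d_\eta)\leq j(p,c)$ for all $p\in G\cap\bbP_\eta$ and $c\in g$;
\item[(b)] $(q_\eta,d_\eta)$ decides ``$\zeta\in j(\dot X)$'' for all $\dot X\in\Nm(\bbP_\eta\times\bbC)$.
\end{enumerate}
The posets $j(\bbP_\eta\times\bbC)$ are $\theta^+$-closed in $V'$, and (b) concerns at most $\theta$ statements. So at each step it suffices to arrange (a), and then to extend the condition so that (b) holds.

Begin with $(\emptyset,\bigcup j[g])$. At a limit $\eta$ take a lower bound of the earlier conditions. It satisfies (a), because $\dom(j(p))=j[\dom(p)]$ and the clauses of the ordering at $j(\xi)$ were secured at step $\xi+1$.

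Suppose $(q_\eta,d_\eta)$ is given. Put
$$t_\eta=\begin{cases}\{(\zeta,d_\eta\rest j(a_\eta))\}&\text{if }(q_\eta,d_\eta)\Vdash\zeta\in j(\dot X)\text{ for all }\dot X\in N_\eta,\\ \emptyset&\text{otherwise.}\end{cases}$$
Let $q'$ be obtained from $q_\eta$ by adding the coordinate
$$q'(j(\eta))=\big(\zeta+1,\ j[s_\eta]\cup t_\eta,\ j[N_\eta]\big).$$
By the closure of $M$, $q'\in j(\bbP_{\eta+1})$.

To check (a) for $(q',d_\eta)$, let $p\in G\cap\bbP_{\eta+1}$ with $p(\eta)=(\gamma,s,Q)$. Then $j(p)(j(\eta))=(\gamma,j[s],j[Q])$. Clause (1) of the ordering holds because $s_\eta\cap(\gamma\times\bbC)=s$ and $\zeta\geq\kappa$. For clause (2), fix $\dot X\in Q$. If $(\beta,c)\in s_\eta\setminus s$, then $(p'\rest\eta,c)\Vdash\beta\in\dot X$ for some $p'\in G$. As $q_\eta\leq j(p'\rest\eta)$, we get $(q_\eta,j(c))\Vdash\beta\in j(\dot X)$. If $t_\eta\neq\emptyset$, then $(q_\eta,d_\eta\rest j(a_\eta))\Vdash\zeta\in j(\dot X)$, since $j(\dot X)$ is a $j(\bbP_\eta\times\bbC_{a_\eta})$-name. Thus $q'\leq j(p)$. This completes the construction.

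Let $(q,d)=(q_{\mu^+},d_{\mu^+})$ and define
$$W=\{\dot X^{G\times g}:\dot X\in\Nm(\bbP\times\bbC),\ (q,d)\Vdash\zeta\in j(\dot X)\}.$$
If $\dot X^{G\times g}\subseteq\dot Y^{G\times g}$, then a member of $G\times g$ forces this, so by (a) we have $(q,d)\Vdash j(\dot X)\subseteq j(\dot Y)$. Hence membership in $W$ does not depend on the choice of name, and by (b) $W$ is an ultrafilter. It contains the co-bounded sets since $\zeta\geq\kappa$. It is $\kappa$-complete because every sequence of fewer than $\kappa$ names lies in $V$ and $j$ has critical point $\kappa$. It is coded by a subset of a set in $V$ of size $\theta$, so it belongs to $V[G\times g\times k]$.

Item (1) follows from the choice of $\zeta$. Under the hypothesis of item (2), $(q,d)$ forces $\zeta\in j(\dot X)$ for all $\dot X\in N_\eta$. By (b), so does $(q_\eta,d_\eta)$. Hence $(\zeta,d_\eta\rest j(a_\eta))$ lies in the stem of $q(j(\eta))$. Since $d\leq d_\eta\rest j(a_\eta)$, we obtain $(q,d)\Vdash\zeta\in j(\dot x_\eta)$.
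\end{proof}

\section{The Values of the Independence Number}\label{s.main}

We now cut the iteration at a point where it has guessed the measure often enough.

\begin{thm}\label{main}
There is $\delta<\mu^+$ such that the extension of $V$ by $\bbP_\delta\times\bbC$ has the same cofinalities as $V_0$ and satisfies the following: $\kappa$ is supercompact, $2^\kappa=\mu$, $\fb(\kappa)=\fa(\kappa)=\kappa^+$, and
$$\fd(\kappa)=\fr(\kappa)=\fu(\kappa)=\fri(\kappa)=\fri_s(\kappa)=\lambda.$$
\end{thm}
\begin{proof}
Let $\dot W$ be a $\bbP\times\bbC\times\bbC$-name for an ultrafilter as in Lemma~\ref{measure}. Reading members of $\Nm(\bbP\times\bbC)$ as names over the first two factors, put
$$N=\{\dot X\in\Nm(\bbP\times\bbC):\ \Vdash\dot X\in\dot W\}.$$
For $a\in\calS$, the set $\Sigma_a=\{\eta:a_\eta=a,\ \Delta_\eta=N\cap Z_\eta\}$ is unbounded in $\mu^+$. For $\eta\in\Sigma_a$ we have
\begin{equation}\label{guess}
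N_\eta=N\cap Z_\eta\cap\Nm(\bbP_\eta\times\bbC_a)\qquad\text{and}\qquad\dot x_\eta\in N,
\end{equation}
the latter by Lemma~\ref{measure}(2).

For each $\dot X\in\Nm(\bbP\times\bbC)$ fix a maximal antichain $\Gamma(\dot X)\subseteq\bbP\times\bbC\times\bbC$ of conditions deciding ``$\dot X\in\dot W$''. It has size at most $\kappa$. The following hold for club many $\delta<\mu^+$:
\begin{itemize}
\item $\Sigma_a\cap\delta$ is unbounded in $\delta$ for all $a\in\calS$;
\item if $\eta<\delta$ and $\dot X\in\Nm(\bbP_\eta\times\bbC)$, then $\dot X\in Z_\delta$ and $\Gamma(\dot X)\subseteq\bbP_\delta\times\bbC\times\bbC$.
\end{itemize}
Fix such a $\delta$ of cofinality $\kappa^+$, and choose cofinal sets $\Sigma'_a\subseteq\Sigma_a\cap\delta$ of size $\kappa^+$. By the chain condition, each member of $\Nm(\bbP_\delta\times\bbC)$ belongs to $\Nm(\bbP_\eta\times\bbC_a)$ for some $\eta<\delta$ and $a\in\calS$.

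Let $G\times g$ be $\bbP\times\bbC$-generic, let $G_\delta=G\cap\bbP_\delta$, and let $V^*=V[G_\delta\times g]$. This is an extension of $V_0[L]$ by a $\kappa$-suitable poset. So cofinalities are preserved, and $\kappa$ is supercompact by Lemma~\ref{laver}. Counting names gives $2^\kappa=\mu$. Since $\calS$ is cofinal in $[\lambda]^{\leq\kappa}$, we also have $\lambda^{<\kappa}=\lambda$. In $V^*$ define
$$\calF=\{\dot X^{G_\delta\times g}:\dot X\in N\cap\Nm(\bbP_\delta\times\bbC)\}.$$
Sequences of fewer than $\kappa$ names lie in $V$, and $\dot W$ is forced to be a $\kappa$-complete filter containing the co-bounded sets. Hence $\calF$ is such a filter too. We verify the hypotheses of Lemma~\ref{absorb} for $\calF$ and $\calB$, with $\tau=\kappa$ and $\nu=\lambda$.

\smallskip
\emph{The filter has a base of size at most $\lambda$.} By \eqref{guess}, the sets $x_\eta\setminus\gamma$, for $a\in\calS$, $\eta\in\Sigma'_a$ and $\gamma<\kappa$, belong to $\calF$. If $\dot X\in N\cap\Nm(\bbP_\delta\times\bbC)$, then $\dot X\in N_\eta$ for a suitable $a$ and all large $\eta\in\Sigma'_a$, again by \eqref{guess}. By Lemma~\ref{basic}(3), one of these sets is contained in $\dot X^{G_\delta\times g}$.

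\smallskip
\emph{Each $\calB^c$ meets every member of $\calF$.} Take $k\ni c$ which is $\bbC$-generic over $V[G\times g]$. The interpretation of $\dot W$ contains $\calF\cup\{\calB^c\}$.

\smallskip
\emph{Each $X\subseteq\kappa$ is decided.} Write $X=\dot X^{G_\delta\times g}$ with $\dot X\in\Nm(\bbP_\delta\times\bbC)$. Take any $k$ generic over $V[G\times g]$, and let $(p,d,c)$ be the member of $\Gamma(\dot X)$ in $G\times g\times k$. Then $p\in G_\delta$, and $(p,d,c)\Vdash\dot X^e\in\dot W$ for some $e<2$. Let $\dot Y\in\Nm(\bbP_\delta\times\bbC)$ name the set $\dot X^e\cup(\kappa\setminus\calB^c)$ if $(p,d)$ is in the generic filter, and the set $\kappa$ otherwise.

We claim that $\dot Y\in N$. Consider any generic $G'\times g'\times k'$. We may assume $(p,d)\in G'\times g'$. If $c\in k'$, then the measure contains the interpretation of $\dot X^e$. If not, then some $c'\in k'$ is incompatible with $c$, and the measure contains $\calB^{c'}\subseteq\kappa\setminus\calB^c$. This proves the claim. Therefore $E=X^e\cup(\kappa\setminus\calB^c)$ belongs to $\calF$, and $\calB^c\cap E\subseteq X^e$.

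\smallskip
By Lemma~\ref{absorb}, $V^*$ has a maximal strongly $\kappa$-independent family of size $\lambda$. By Theorem~\ref{transfer}, $\fri(\kappa),\fu(\kappa)\leq\lambda$, and so $\fr(\kappa)\leq\lambda$.

For the lower bounds, note that a family of fewer than $\lambda$ subsets of $\kappa$ in $V^*$ lies in $V[G_\delta\times(g\cap\bbC_b)]$ for some $b\in V$ of size less than $\lambda$. So do all boolean combinations of fewer than $\kappa$ of its members. The rest of $g$ adds a $\kappa$-Cohen set over this model, which splits all its unbounded sets, and a function not dominated by any of its functions. Thus $\fr(\kappa),\fri_s(\kappa),\fd(\kappa)\geq\lambda$. Similarly, each function in ${}^\kappa\kappa$ depends on only $\kappa$ coordinates of $g$, so $\kappa^+$ of the Cohen functions form an unbounded family. Hence $\fb(\kappa)=\kappa^+$.

Finally, Raghavan and Shelah \cite{RS} proved that $\fb(\kappa)=\kappa^+$ implies $\fa(\kappa)=\kappa^+$ for regular uncountable $\kappa$, and that $\fd(\kappa)\leq\fr(\kappa)$ for regular $\kappa>\beth_\omega$. This gives the remaining equalities.
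\end{proof}

\section{Restrictions in ZFC}\label{s.zfc}

In this section $\kappa^{<\kappa}=\kappa$, the family $\calA$ is $\kappa$-independent, and $h,h'$ range over finite partial functions. We adapt the notion of a regular ultrafilter to $\calA$. The descending functions in Lemma~\ref{nonregular} and the use of eventually different functions in Theorem~\ref{zfc} come from Kanamori \cite{Ka1} and Benda--Ketonen \cite{BK}. A dichotomy in the same spirit, for ultrafilters on $\aleph_\omega$, appears in \cite{Wu}.

\begin{defi}
The family $\calA$ is \emph{regular} if there are an infinite cardinal $\theta<\kappa$ and sets $\langle X_\xi:\xi<\kappa\rangle$, each almost containing a boolean combination of $\calA$, such that every $\alpha<\kappa$ belongs to $X_\xi$ for fewer than $\theta$ indices $\xi$.
\end{defi}

\begin{lem}\label{regular}
Suppose $\calA$ is regular, as witnessed by $\theta$. There are $h$ and sets $T_\alpha\subseteq{}^{<\kappa}2$ of size less than $\kappa$, for $\alpha<\kappa$, with the following property. For $r\in{}^\kappa2$ put
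$$Y_r=\{\alpha:\text{some initial segment of }r\text{ is in }T_\alpha\}.$$
Then for all $h'\supseteq h$, $\gamma<\kappa$ and $e<2$, fewer than $\theta$ many $r$ satisfy $\calA^{h'}\setminus\gamma\subseteq Y_r^e$.
\end{lem}
\begin{proof}
Choose $h_\xi$ with $\calA^{h_\xi}\subseteq^*X_\xi$. After thinning out, the $h_\xi$ form a $\Delta$-system with root $h$. So each $h'\supseteq h$ is compatible with all but finitely many $h_\xi$. Let $\langle R_\xi:\xi<\kappa\rangle$ list all sets of size $\theta$ which are contained in a single level of ${}^{<\kappa}2$, each of them infinitely often.

Fix $\alpha$ and let $J=\{\xi:\alpha\in X_\xi\}$. We claim that there are nodes $t^0_\xi,t^1_\xi\in R_\xi$, for $\xi\in J$, all of them pairwise incomparable. Let $\sigma\leq\theta$ be the least infinite cardinal above $|J|$. It is regular. Let $\Lambda$ be the set of levels of the $R_\xi$ for $\xi\in J$. For each $\xi\in J$, let $\varepsilon_\xi\in\Lambda$ be least such that the members of $R_\xi$ have at least $\sigma$ different restrictions to $\varepsilon_\xi$. Choose $R'_\xi\subseteq R_\xi$ of size $\sigma$ on which restriction to $\varepsilon_\xi$ is injective. The set
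$$P=\{t\rest\varepsilon:\xi\in J,\ t\in R_\xi,\ \varepsilon\in\Lambda\cap\varepsilon_\xi\}$$
has size less than $\sigma$. A node outside $P$ whose level is in $\Lambda$ is comparable with at most one member of each $R'_\xi$. So we can choose $t^0_\xi,t^1_\xi\in R'_\xi\setminus P$ recursively, as fewer than $\sigma$ candidates are excluded at each step. This proves the claim.

Put $T_\alpha=\{t^0_\xi:\xi\in J\}$. If $\xi\in J$ and $r\supseteq t^i_\xi$, then $\alpha\in Y^i_r$.

Now let $R\subseteq{}^\kappa2$ have size $\theta$, and let $h'\supseteq h$ and $\gamma<\kappa$. Pick $\varepsilon<\kappa$ such that the members of $R$ have distinct restrictions to $\varepsilon$. Pick $\xi$ such that $R_\xi$ is the set of these restrictions and $h_\xi$ is compatible with $h'$. There is $\alpha\in(\calA^{h'}\cap X_\xi)\setminus\gamma$, and this $\alpha$ belongs to $Y_r$ for some, but not all, $r\in R$.
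\end{proof}

\begin{lem}\label{nonregular}
If $\calA$ is not regular, then there is a non-decreasing unbounded $f:\kappa\to\kappa$ such that $f[\calA^h]$ is stationary for every $h$.
\end{lem}
\begin{proof}
For a club $C$ containing $0$, put $f_C(\alpha)=\max(C\cap(\alpha+1))$. Suppose that no $f_C$ is as required. We build a decreasing sequence $\langle C_\xi:\xi<\kappa\rangle$ of such clubs, taking intersections at limits. Given $C_\xi$, choose $h_\xi$ and $C_{\xi+1}\subseteq C_\xi$ with $C_{\xi+1}\cap f_{C_\xi}[\calA^{h_\xi}]\subseteq\{0\}$. Then
$$X_\xi=\{\alpha:f_{C_{\xi+1}}(\alpha)<f_{C_\xi}(\alpha)\}$$
almost contains $\calA^{h_\xi}$. For fixed $\alpha$ the ordinals $f_{C_\xi}(\alpha)$ are non-increasing in $\xi$, so $\alpha$ lies in only finitely many $X_\xi$. Thus $\calA$ is regular.
\end{proof}

\begin{thm}\label{zfc}
Let $\kappa=\kappa^{<\kappa}$ be uncountable.
\begin{enumerate}
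\item If $\kappa$ is a successor cardinal, then $\fri(\kappa)=2^\kappa$.
\item If $\kappa$ is inaccessible and GCH holds below $\kappa$, then $2^\kappa\leq\fri(\kappa)^{++}$.
\end{enumerate}
\end{thm}
\begin{proof}
Suppose $\lambda=\fri(\kappa)<2^\kappa$, and let $\calA$ be densely maximal of size $\lambda$. If $\calA$ were regular, then each set $Y_r$ of Lemma~\ref{regular} would fail to split some $\calA^{h'}$ with $h'\supseteq h$. That lemma would then give $2^\kappa\leq\lambda$. So $\calA$ is not regular. Take $f$ as in Lemma~\ref{nonregular}, and let $U$ be an ultrafilter disjoint from $\id(\calA)$. Each member of $U$ almost contains a boolean combination.

Say that a sequence $\vec S$ of sets $S_\alpha\subseteq{}^{f(\alpha)}2$ \emph{captures} $r\in{}^\kappa2$ if $\{\alpha:r\rest f(\alpha)\in S_\alpha\}\in U$. We use the following thinning step.

\smallskip
\noindent$(\ast)$ If $\chi$ is infinite and $\vec S$ captures at least $\chi^+$ branches, then there are $S'_\alpha\subseteq S_\alpha$ capturing at least $\chi$ branches, with $|S'_\alpha|<|S_\alpha|$ whenever $S_\alpha\neq\emptyset$.
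\smallskip

To see this, well-order each $S_\alpha$ in type $|S_\alpha|$. The ultraproduct of these orders linearly orders the captured branches, since distinct branches give distinct elements of it. In a linear order of size at least $\chi^+$, some element $r$ has at least $\chi$ predecessors. Let $S'_\alpha$ be the set of predecessors of $r\rest f(\alpha)$ in $S_\alpha$, or the empty set if $r\rest f(\alpha)\notin S_\alpha$.

In both parts we apply $(\ast)$ twice, starting from $S_\alpha={}^{f(\alpha)}2$.

(1) Let $\kappa=\rho^+$. Since $2^\rho=\rho^+$ and $2^\kappa\geq\lambda^+\geq\kappa^{++}$, we obtain sets $S_\alpha$ of size less than $\rho$ which capture distinct branches $r_\xi$ for $\xi<\kappa$. The sets
$$X_\xi=\{\alpha:r_\xi\rest f(\alpha)\in S_\alpha\setminus\{r_\eta\rest f(\alpha):\eta<\xi\}\}$$
belong to $U$, and each $\alpha$ lies in at most $|S_\alpha|<\rho$ of them. So $\calA$ is regular, a contradiction.

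(2) Suppose $2^\kappa\geq\lambda^{+++}$. We obtain sets $S_\alpha$ capturing $\lambda^+$ branches, with $|S_\alpha|<|f(\alpha)|$ whenever $f(\alpha)$ is infinite. There are only $\lambda$ pairs $(h,\gamma)$. So for one such pair there are distinct branches $r_\xi$, for $\xi<\kappa$, such that $r_\xi\rest f(\alpha)\in S_\alpha$ for all $\alpha\in\calA^h\setminus\gamma$. For club many infinite $\beta$, the nodes $r_\xi\rest\beta$ with $\xi<\beta$ are distinct. Choose $\alpha\in\calA^h\setminus\gamma$ with $f(\alpha)$ in this club. Then $|S_\alpha|\geq|f(\alpha)|$, a contradiction.
\end{proof}

\section{$\kappa$-Sacks Destructibility}\label{s.sacks}

Let $\kappa$ be inaccessible. The conditions of Kanamori's forcing $\bbS_\kappa$ are the nonempty subtrees $p\subseteq{}^{<\kappa}2$ which are closed under increasing unions of length less than $\kappa$, in which every node extends to a splitting node, and in which limits of splitting nodes split \cite{Ka2}. Each condition has at least $\kappa$ cofinal branches, and has one along which the splitting levels form a club. The poset $\bbS_\kappa$ and its $\kappa$-support products $\bbS^\lambda_\kappa$ are $\kappa$-closed. If $2^\kappa=\kappa^+$, the products are $\kappa^{++}$-cc and preserve cardinals \cite{Ka2}. In this section $V$ is an arbitrary ground model.

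\begin{thm}\label{sacks}
No $\kappa$-independent family in $V$ is maximal in an extension by $\bbS_\kappa$. Hence none is maximal in an extension by $\bbS_\kappa^\lambda$, for any $\lambda\geq1$.
\end{thm}
\begin{proof}
Let $r$ be the generic branch and suppose that $\calA\in V$ is maximal in $V[r]$. All traces of $\calA$ lie in $V$. So by Lemma~\ref{trace} we may assume that $\calA$ is densely maximal in $V[r]$.

Suppose first that $\calA$ is regular in $V$, and apply Lemma~\ref{regular} in $V$. By dense maximality, some condition $p$ forces $\calA^{h'}\setminus\gamma\subseteq Y^e_{\dot r}$ for some $h'\supseteq h$, $\gamma$ and $e$. Whether $\alpha\in Y_{\dot r}$ depends only on a bounded initial segment of $\dot r$. Hence $\calA^{h'}\setminus\gamma\subseteq Y^e_b$ for every cofinal branch $b\in V$ of $p$. There are at least $\kappa$ such branches, contradicting the lemma.

Otherwise take $f\in V$ as in Lemma~\ref{nonregular}. Given $p$, $h$ and $\gamma$, choose a branch $b$ of $p$ whose splitting levels form a club. There is $\alpha\in\calA^h\setminus\gamma$ such that $b\rest f(\alpha)$ splits in $p$. So $p$ can be extended to force either value for $\dot r(f(\alpha))$. By genericity, $\{\alpha:r(f(\alpha))=0\}$ splits every $\calA^h$, a contradiction.
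\end{proof}

For infinite products there is a direct argument, using the familiar parity function on sequences modulo finite changes. It applies to strongly independent families as well.

\begin{prop}\label{parity}
Suppose $2^\kappa=\kappa^+<\lambda$. After forcing with $\bbS^\lambda_\kappa$, a single set splits all unbounded subsets of $\kappa$ in $V$, and $\fr(\kappa)\geq\lambda$.
\end{prop}
\begin{proof}
In $V$, choose representatives for the classes of $\omega$-sequences from ${}^{<\kappa}2$ modulo eventual equality. Let $\bar t$ be the representative of the class of $t$, and let $\pi(t)$ be the parity of $|\{n:t_n\neq\bar t_n\}|$.

By the chain condition, any family of fewer than $\lambda$ subsets of $\kappa$ lies in the extension $V_1$ of $V$ by some set of fewer than $\lambda$ coordinates. Let $\langle r_n:n<\omega\rangle$ be the generic branches at $\omega$ other coordinates, and put
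$$Y=\{\alpha:\pi(\langle r_n\rest\alpha:n<\omega\rangle)=0\}.$$
We show that $Y$ splits every unbounded $B\in V_1$. Let $\langle p_n:n<\omega\rangle$ be a condition on these coordinates and let $\gamma<\kappa$. Choose $\alpha\in B\setminus\gamma$ above the lengths of the stems of all $p_n$, and choose nodes $t_n\in p_n$ of length $\alpha$. There is $m$ with $t_m=\bar t_m$. Replacing $t_m$ by another node of $p_m$ of length $\alpha$ changes the value of $\pi$. So the condition can be extended to force $\alpha\in Y$, and also to force $\alpha\notin Y$.
\end{proof}

\begin{remark}
The argument of \cite{FM} breaks down at the closure lemma for the poset $\bbP_\calU$ in its Section 3. The conditions there are pairs $(\calA,A)$, where $\calA$ is $\kappa$-independent of size $\kappa$, and $A$ belongs to a normal measure $\calU$ and meets each boolean combination unboundedly. Extension enlarges $\calA$ and shrinks $A$ modulo bounded sets. Given $\calA$, let $P\in\calU$ be a member of $\calA$ or the complement of one. Partition $\kappa$ into sets $D_n$, for $n<\omega$, each meeting every boolean combination unboundedly. The conditions $(\calA,P\cup\bigcup_{n\geq m}D_n)$ decrease with $m$. They have no lower bound, as its second coordinate would be almost disjoint from the boolean combination $\kappa\setminus P$.
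\end{remark}

\section{Concluding Remarks and Questions}\label{s.questions}

For every regular uncountable $\kappa$ we have $\fu(\kappa)\leq\fri(\kappa)^{\aleph_0}$. To see this, let $\calA$ be densely maximal of size $\fri(\kappa)$ and let $U$ be an ultrafilter disjoint from $\id(\calA)$. Given $X\in U$, take a maximal antichain $Z\subseteq D_X$. It is countable, and $E=\bigcup_{h\in Z}\calA^h$ belongs to $U$. Up to a bounded set, $X\cap E$ is a countable union of boolean combinations. So such unions, with initial segments removed, provide a base of $U$.

In particular, at an inaccessible $\kappa$, $\fri(\kappa)=\kappa^+$ implies $\fu(\kappa)=\kappa^+$. Whether $\fu(\kappa)=\kappa^+<2^\kappa$ can be obtained at an inaccessible from much less than a supercompact is listed as open in \cite{BG}.

\begin{question}
What is the consistency strength of $\fri(\kappa)=\kappa^+<2^\kappa$ for an inaccessible $\kappa$?
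\end{question}

In Theorem~\ref{main} the restriction on $\mu$ is necessary by K\"onig's theorem. We do not know whether the restriction on $\lambda$ is necessary.

\begin{question}
Can $\cf(\fri(\kappa))\leq\kappa$ hold for an inaccessible $\kappa$?
\end{question}

Theorem~\ref{zfc}(2) leaves a gap of two cardinals.

\begin{question}
If $\kappa$ is inaccessible and GCH holds below $\kappa$, must $\fri(\kappa)=2^\kappa$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BK} M. Benda and J. Ketonen, \emph{Regularity of ultrafilters}, Israel J. Math. 17 (1974).

\bibitem{BG} T. Benhamou and G. Goldberg, \emph{Measures that violate the generalized continuum hypothesis}, arXiv:2503.20094.

\bibitem{BFFM} A. D. Brooke-Taylor, V. Fischer, S. D. Friedman and D. C. Montoya, \emph{Cardinal characteristics at $\kappa$ in a small $\mathfrak{u}(\kappa)$ model}, Ann. Pure Appl. Logic 168 (2017).

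\bibitem{CS} S. B. Chae and J. H. Smith, \emph{Remote points and $G$-spaces}, Topology Appl. 11 (1980).

\bibitem{CDMMS} J. Cummings, M. D\v zamonja, M. Magidor, C. Morgan and S. Shelah, \emph{A framework for forcing constructions at successors of singular cardinals}, Trans. Amer. Math. Soc. 369 (2017).

\bibitem{vD} E. K. van Douwen, \emph{Remote points}, Dissertationes Math. 188 (1981).

\bibitem{Dow} A. Dow, \emph{Remote points in large products}, Topology Appl. 16 (1983).

\bibitem{DS} M. D\v zamonja and S. Shelah, \emph{Universal graphs at the successor of a singular cardinal}, J. Symbolic Logic 68 (2003).

\bibitem{EF} M. Eskew and V. Fischer, \emph{Strong independence and its spectrum}, arXiv:2103.04063.

\bibitem{FM} V. Fischer and D. C. Montoya, \emph{Higher independence}, arXiv:1909.11623.

\bibitem{GS} S. Garti and S. Shelah, \emph{Partition calculus and cardinal invariants}, J. Math. Soc. Japan 66 (2014).

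\bibitem{Hu} M. Huberich, \emph{A note on Boolean algebras with few partitions modulo some filter}, Math. Logic Quart. 42 (1996).

\bibitem{Ka1} A. Kanamori, \emph{Weakly normal filters and irregular ultrafilters}, Trans. Amer. Math. Soc. 220 (1976).

\bibitem{Ka2} A. Kanamori, \emph{Perfect-set forcing for uncountable cardinals}, Ann. Math. Logic 19 (1980).

\bibitem{Ku} K. Kunen, \emph{Maximal $\sigma$-independent families}, Fund. Math. 117 (1983).

\bibitem{La} R. Laver, \emph{Making the supercompactness of $\kappa$ indestructible under $\kappa$-directed closed forcing}, Israel J. Math. 29 (1978).

\bibitem{RS} D. Raghavan and S. Shelah, \emph{Two results on cardinal invariants at uncountable cardinals}, Proceedings of the 14th and 15th Asian Logic Conferences, World Scientific, 2019.

\bibitem{Sh} S. Shelah, \emph{Diamonds}, Proc. Amer. Math. Soc. 138 (2010).

\bibitem{Wu} F. Wu, \emph{A large ultrafilter number at $\aleph_\omega$}, arXiv:2611.17643.

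\end{thebibliography}

\end{document}
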